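# Dynamical gauge invariance of open many-body systems and the noise limit of shift currents

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend dynamical gauge invariance to particles in contact with an arbitrarily weak heat bath and determine how noisy a shift current must be. Conditioned on a suitable part of its trajectory, the nonequilibrium microstate follows an exact Boltzmann distribution with an explicit three-body Hamiltonian. This gives hypercurrent sum rules of every order, which hold for trajectory observables, nonthermal initial states, nonconservative driving and singular pair forces. Given bounded local moments, the variance of the shift current is at most extensive and of order $1/\gamma$ at friction $\gamma$, uniformly in time and particle number. We verify the moment condition for locally quenched repulsive fluids at any density. Conversely, after a generic quench of a chaotic Hamiltonian system, every valid shift current grows exponentially in time. With weak friction its variance must reach $1/\gamma$, up to an arbitrarily small loss in the exponent, so our construction has the optimal exponent. As an application we obtain an unbiased estimator of the pointwise nonequilibrium density with bounded variance in any dimension.

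## I. Introduction

Exact sum rules constrain theories of liquids, and they also supply estimators for simulation work. Many equilibrium sum rules follow from one symmetry, the invariance of thermal averages under a local canonical shift of all particles [1]. Examples are the hyperforce balance for general observables and the identities for force-force correlations [2]. Closely related identities underlie force sampling [3] and mapped averaging [4].

Müller, Sammüller and Schmidt [5] carried this gauge invariance over to Hamiltonian dynamics that starts from a thermal state. Their main result is the hypercurrent sum rule

$$\mathbf S_A(\mathbf r,t)+\langle\hat{\mathbf C}(\mathbf r,t)\hat A\rangle=0. \tag{1}$$

Here $\mathbf S_A$ is the hyperforce density of an observable $\hat A$ at time $t$. The shift current $\hat{\mathbf C}$ is obtained by differentiating the trajectory with respect to its initial state. They proposed Eq. (1) as a basis for reduced-variance sampling out of equilibrium. Later work has treated quantum dynamics [6] and enlarged the equilibrium theory [7]. Two questions remain: what replaces the construction in open systems, and how large the fluctuations of $\hat{\mathbf C}$ are in large or chaotic systems.

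The closest results come from stochastic analysis. Wang [8] proved a first-order integration by parts formula for inertial Langevin dynamics by displacing paths along a prescribed profile. Our first-order weights are of his form. For regular forces and functions of the final state, their validity follows from his Theorem 3.1. Its hypothesis bounds the force gradient on whole balls around the trajectory, which excludes singular pair forces. Other path formulas for logarithmic derivatives of the distribution are given in Refs. [9,10], where the growth of tangent vectors is recognized as an obstacle. Dereudre and Rœlly [11] used bridges to establish Gibbsian structure for lattice diffusions. That gradients grow at a Lyapunov rate until noise halts them is a familiar physical picture [12], with rigorous counterparts for random flows [13].

Here we prove three results.

1. The gauge group acts on Langevin trajectories, and the final state has an exact conditional Boltzmann form. Equation (1) and its higher-order versions then hold for singular forces, general driving and observables of the whole history.
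2. Under a local moment condition, the resulting weights of order $n$ have local moments of size $\gamma^{-n/2}$, uniformly in time and system size. The shift current has at most extensive variance.
3. For a chaotic Hamiltonian system after a generic quench, no valid shift current improves on the exponent of $\gamma$. Without friction, all of them grow exponentially, including that of Ref. [5].

Section II sets up the model. Sections III A–III C derive the sum rules, and Secs. III D and III E prove the upper and lower bounds. Section IV gives applications, and Sec. V concludes.

## II. Statistical mechanics

### A. Microscopic many-body model

Consider $N$ particles in $d$ dimensions, with phase point $z=(\mathbf r^N,\mathbf p^N)$. The mass, the thermal energy of the bath and the interaction range are set to one. The dynamics is

$$d\mathbf r_i=\mathbf p_i\,dt,\qquad d\mathbf p_i=(\mathbf F_i-\gamma\mathbf p_i)\,dt+\sqrt{2\gamma}\,d\mathbf B_i, \tag{2}$$

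with independent Brownian motions $\mathbf B_i$ and forces

$$\mathbf F_i=\mathbf f_{\rm ext}(\mathbf r_i,t)+\sum_{j\ne i}\mathbf g(\mathbf r_i-\mathbf r_j,t).$$

We write $F$ and $B$ for the corresponding vectors in $\mathbb R^{dN}$, and $f_t$ for the distribution at time $t$.

The forces need not be conservative or reciprocal. They are smooth, apart from jumps at finitely many switching times, and the following bounds hold uniformly in time. Both $\mathbf f_{\rm ext}(0,t)$ and all spatial derivatives of $\mathbf f_{\rm ext}$ are bounded. The pair force vanishes for $|\mathbf r|\ge1$ and is of one of two types:

- *Regular:* it is bounded together with all its spatial derivatives. We then put $D_{ij}=1$.
- *Singular:* it is smooth for $\mathbf r\neq0$, and it and each spatial derivative are bounded by a multiple of an inverse power of $|\mathbf r|$. We then put $D_{ij}=1/r_{ij}$, where $r_{ij}=|\mathbf r_i-\mathbf r_j|$, and exclude coincident positions from phase space.

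We assume throughout:

**(A)** The motion exists up to time $t$, and every moment of $|z|+\sum_{i<j}D_{ij}$ is bounded on $[0,t]$.

These bounds may depend on $N$ and $t$. For regular forces, (A) holds whenever the initial moments are finite. The same is true for $\mathbf g=-\nabla\phi$ with a static pair potential that diverges at least as an inverse power, under any external driving. To see this, take

$$E={\rm const}+|z|^2/2+\sum_{i<j}\phi(r_{ij})\ge1,$$

omitting $\phi$ in the regular case. The generator of Eq. (2) maps $E^k$ to a function bounded above by $c_kE^k$. Stopping at level sets of $E$ and applying Gronwall's inequality gives (A).

Below, $c$ denotes a positive constant that may change from line to line.

### B. Shifting operators and valid shift currents

The shifting operators of Ref. [1] are

$$\boldsymbol\sigma(\mathbf r)=\sum_i\big[\delta(\mathbf r-\mathbf r_i)\nabla_i+\mathbf p_i\nabla\delta(\mathbf r-\mathbf r_i)\cdot\nabla_{\mathbf p_i}\big].$$

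Integration against a smooth, compactly supported field $\boldsymbol\epsilon(\mathbf r)$ gives a divergence-free vector field on phase space:

$$\Sigma_\epsilon=\sum_i\big[\boldsymbol\epsilon(\mathbf r_i)\cdot\nabla_i-(\nabla\boldsymbol\epsilon(\mathbf r_i)\cdot\mathbf p_i)\cdot\nabla_{\mathbf p_i}\big]. \tag{3}$$

We call an integrable random variable $C$ a *valid shift current* for $\boldsymbol\epsilon$ at time $t$ if $\langle\Sigma_\epsilon A\rangle+\langle CA\rangle=0$ for all smooth, compactly supported functions $A$ of the state $z$ at time $t$. Equivalently, in the sense of distributions,

$$\Sigma_\epsilon f_t=f_t\,\langle C\,|\,z\rangle, \tag{4}$$

where the last factor is a conditional average. In particular,

$$\|\Sigma_\epsilon f_t\|_{L^1}\le\langle|C|\rangle. \tag{5}$$

For a Hamiltonian flow $\Phi_t$ and $f_0\propto e^{-H_0}$, one has $f_t\propto e^{-H_0\circ\Phi_t^{-1}}$. The shift current of Ref. [5] is $-\Sigma_\epsilon(H_0\circ\Phi_t^{-1})$. By Eq. (4), it is the only valid choice that is a function of $z$.

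### C. Trajectories and bridges

Now let $\gamma>0$. Fix a window of length $0<\tau\le t$ that ends at time $t$, and let $s\in[0,\tau]$ be the time within it. Write $x(s)\in\mathbb R^{dN}$ for the positions, so that the final state is $z=(x(\tau),\dot x(\tau))$. Define the cubics

$$a(s)=3s^2/\tau^2-2s^3/\tau^3,\qquad b(s)=s^3/\tau^2-s^2/\tau,$$

extended by zero to $s<0$. They and their first derivatives vanish at $s=0$. At $s=\tau$ we have $(a,\dot a)=(1,0)$ and $(b,\dot b)=(0,1)$. We split the trajectory as

$$x(s)=y(s)+a(s)\,\mathbf r^N+b(s)\,\mathbf p^N. \tag{6}$$

The *bridge* $y$ satisfies $y(\tau)=\dot y(\tau)=0$ and contains the entire history before the window.

Any transformation of $z$ now acts on trajectories by keeping $y$ fixed. This preserves compositions and commutators, so the gauge group and Lie algebra of Ref. [1] carry over unchanged.

We write $\partial_\mu$ for the derivative with respect to a component of $z$ at fixed $y$. Then $\partial_\mu x(s)=h_\mu(s)e_\mu$, where $e_\mu$ is a coordinate vector in $\mathbb R^{dN}$. The profile is $h_\mu=a$ for a position component and $h_\mu=b$ for a momentum component.

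## III. Dynamical gauge invariance

### A. Exact Boltzmann form of the nonequilibrium state

We compare the true path distribution $P$ with a reference distribution $Q$. The two agree before the window, and within it $Q$ describes the free motion $d\dot x=\sqrt{2\gamma}\,dB$. Let

$$\bar x(s)=a(s)\,[\mathbf r^N-x(0)-\tau\dot x(0)]+b(s)\,[\mathbf p^N-\dot x(0)].$$

Its second derivative is affine in $s$. Comparing endpoint values shows that, for every affine function $l(s)$,

$$\int_0^\tau l\,\ddot{\bar x}\,ds=\int_0^\tau l\,d\dot x. \tag{7}$$

Thus, under $Q$, $\ddot{\bar x}/\sqrt{2\gamma}$ is the orthogonal projection of white noise onto the affine functions. Given the past, $z$ is an invertible affine function of this projection, whereas $y$ depends only on the complementary projection. The two projections are independent. Hence, given $y$, the $Q$-density of $z$ is proportional to $\exp(-\int|\ddot{\bar x}|^2ds/4\gamma)$.

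Let $O_y$ be the open set of $z$ for which the path (6) avoids all singularities, and put $G=F-\gamma\dot x$. We apply Girsanov's theorem [14] to paths that remain in a compact subset of phase space and then enlarge that subset. By (A), this gives

$$\frac{dP}{dQ}=1_{O_y}(z)\exp\Big(\frac1{2\gamma}\int_0^\tau G\cdot d\dot x-\frac1{4\gamma}\int_0^\tau|G|^2ds\Big).$$

By Itô's formula, $\int\dot x\cdot d\dot x$ equals $|\mathbf p^N|^2/2$ plus terms independent of $z$. Bayes' rule therefore yields

$$P(dz\,|\,y)=Z_y^{-1}\,1_{O_y}(z)\,e^{-\mathcal H(z;y)}\,dz, \tag{8}$$

with normalization $Z_y$ and effective Hamiltonian

$$\mathcal H=\frac{|\mathbf p^N|^2}4+\frac1{4\gamma}\int_0^\tau\big(|\ddot{\bar x}|^2+|F-\gamma\dot x|^2\big)ds-\frac1{2\gamma}\int_0^\tau F\cdot d\dot x. \tag{9}$$

Along a path, $F(x(s),s)$ is piecewise continuously differentiable in $s$. The last integral is therefore an ordinary Stieltjes integral, and $\mathcal H$ is smooth in $z$ on $O_y$.

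The nonequilibrium state is thus an exact mixture of Boltzmann distributions, with the bridge acting as frozen disorder. The Hamiltonian (9) couples at most three particles at a time.

### B. Explicit shift weights

Define

$$\xi_\mu=(\ddot h_\mu+\gamma\dot h_\mu)e_\mu-h_\mu\,(e_\mu\cdot\nabla_x)F. \tag{10}$$

This equals $\ddot h_\mu e_\mu-\partial_\mu G$. Differentiating Eq. (9) and using Eq. (7) with $l=\ddot h_\mu$ gives

$$\partial_\mu\mathcal H=\frac1{2\gamma}\int_0^\tau\xi_\mu\cdot(d\dot x-G\,ds)=\frac1{\sqrt{2\gamma}}\int_0^\tau\xi_\mu\cdot dB. \tag{11}$$

For a list $I=(\mu_1,\dots,\mu_n)$ with $n\ge2$, put

$$\xi_I=-\prod_{k=1}^n\big(h_{\mu_k}\,e_{\mu_k}\cdot\nabla_x\big)F.$$

Since $\partial_\nu(d\dot x-G\,ds)=\xi_\nu\,ds$, repeated differentiation gives

$$\partial_I\mathcal H=\frac1{\sqrt{2\gamma}}\int_0^\tau\xi_I\cdot dB+\frac1{4\gamma}\sum_{\emptyset\ne J\subsetneq I}\int_0^\tau\xi_J\cdot\xi_{I\setminus J}\,ds, \tag{12}$$

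where $J$ runs over sublists.

We will use the Burkholder–Davis–Gundy (BDG) inequality [14]. For $q\ge2$ it states that

$$\Big\langle\Big|\int\xi\,dB\Big|^q\Big\rangle\le c_q\Big\langle\Big(\int|\xi|^2ds\Big)^{q/2}\Big\rangle.$$

It also holds for matrix-valued $\xi$ with the Frobenius norm, and $c_q$ is independent of all dimensions. Together with (A), it shows that all moments of $\partial_I\mathcal H$ are finite.

We define the weights $W_I=e^{\mathcal H}\partial_Ie^{-\mathcal H}$. Those of first order are $\mathbf w_i=-\nabla_i\mathcal H$ and $\mathbf u_i=-\nabla_{\mathbf p_i}\mathcal H$. The shift current is

$$\hat{\mathbf C}(\mathbf r,t)=-\boldsymbol\sigma(\mathbf r)\mathcal H=\sum_i\big[\delta(\mathbf r-\mathbf r_i)\mathbf w_i+\mathbf p_i\nabla\delta(\mathbf r-\mathbf r_i)\cdot\mathbf u_i\big], \tag{13}$$

and its smeared form is $\hat C_\epsilon=-\Sigma_\epsilon\mathcal H$. Equation (10) splits it into ideal, interparticle and external parts. Evaluating it requires only the force gradients and the noise along the last part of one trajectory.

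### C. Exact hypercurrent sum rules for trajectory observables

Call a trajectory observable $\hat A$ *admissible* if it is smooth in $z$ on $O_y$, and if it and all its $z$-derivatives have finite moments of every order. Polynomials in the positions and momenta at finitely many times are admissible, as are the weights $W_I$. Admissibility is preserved by products and derivatives.

To integrate by parts in Eq. (8), we must exclude boundary terms. For singular forces, let $\varrho$ be the distance from $z$ to the complement of $O_y$. By Eq. (6),

$$\frac1\varrho\le c\max_{i<j}\max_s\frac1{r_{ij}(s)}\le c\sum_{i<j}\Big[\frac1{r_{ij}(0)}+\int_0^\tau\frac{|\mathbf p_i-\mathbf p_j|}{r_{ij}^2}\,ds\Big].$$

All moments of $1/\varrho$ are therefore finite. For regular forces we set $1/\varrho=0$.

Take a smooth function $\chi$ that equals one on $[0,1]$ and zero on $[2,\infty)$. The cutoff $\chi_n=\chi(1/(n\varrho))\,\chi(|z|/n)$ is Lipschitz and has compact support in $O_y$. Integrating by parts at fixed $y$ and then averaging gives

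$$\langle\partial_\mu(\chi_n\hat A)\rangle=\langle\chi_n\hat A\,\partial_\mu\mathcal H\rangle.$$

The gradient of $\chi_n$ tends to zero pointwise and is bounded by $c(1+1/\varrho)$, so dominated convergence removes the cutoff. Iterating the result yields

$$\langle\partial_I\hat A\rangle=(-1)^{|I|}\langle\hat A\,W_I\rangle. \tag{14}$$

Now apply the first-order case to $\hat A$ times each coefficient of $\Sigma_\epsilon$, and sum. Since $\Sigma_\epsilon$ is divergence-free, we obtain the first main result.

**Sum rule.** For every $\gamma>0$, under (A), every admissible trajectory observable satisfies

$$\langle\boldsymbol\sigma(\mathbf r)\hat A\rangle+\langle\hat{\mathbf C}(\mathbf r,t)\,\hat A\rangle=0. \tag{15}$$

For functions of the final state, the first term is the hyperforce density $\mathbf S_A$ of Eq. (1). Several other choices are instructive.

For $\hat A=1$ the mean shift current vanishes. An observable measured before the window depends only on $y$, so it is uncorrelated with the shift current.

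For the sum of positions $\hat{\mathbf R}(s)$ at a time within the window, we find the two-time identity

$$\langle\hat C_\alpha(\mathbf r,t)\hat R_\beta(s)\rangle=-a(s)\rho(\mathbf r,t)\delta_{\alpha\beta}-b(s)\nabla_\beta J_\alpha(\mathbf r,t),$$

where $\rho$ and $\mathbf J$ are the mean density and current.

Choosing $\hat A=\hat C_{\epsilon'}$ gives a nonequilibrium version of the force-force sum rule [2]:

$$\langle\hat C_\epsilon\hat C_{\epsilon'}\rangle=\langle\Sigma_\epsilon\Sigma_{\epsilon'}\mathcal H\rangle. \tag{16}$$

Finally, for regular forces and any finite shift $\mathcal T$, a change of variables in Eq. (8) gives

$$\langle\hat A\rangle=\big\langle e^{\mathcal H-\mathcal H\circ\mathcal T}\,\hat A\circ\mathcal T\big\rangle,$$

which is a nonequilibrium form of the identity behind mapped averaging [4].

### D. Fluctuation bounds uniform in time and system size

We measure the local particle number, momenta and closeness of pairs by

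$$K(\mathbf r)=1+\sum_{j:\,|\mathbf r_j-\mathbf r|\le2}\Big(1+|\mathbf p_j|+\sum_{k\ne j:\,r_{jk}\le1}D_{jk}\Big).$$

The local moment condition is:

**(L)** For each $k$ there is a constant $M_k$ such that $\langle K(\mathbf r,s)^k\rangle\le M_k$ for all $\mathbf r$ and all $s$ in the window.

This involves single-time averages only, and it requires no mixing or decay of correlations. The particle number may be random, provided it is conserved. For a list $I$ of $n$ one-particle coordinates, let $W_{i,I}$ be the weight in which all derivatives act on particle $i$.

**Upper bound.** Assume (A), (L) and $0<\gamma\le1$. For every ball $U$ of radius one and every $q\ge1$,

$$\Big\langle\Big(\sum_i1_U(\mathbf r_i)(1+|\mathbf p_i|)\,|W_{i,I}|\Big)^q\Big\rangle^{1/q}\le c\,\gamma^{-n/2}. \tag{17}$$

For any covering of the support of $\boldsymbol\epsilon$ by such balls,

$$\langle\hat C_\epsilon^2\rangle\le\frac c\gamma\sum_U\|\boldsymbol\epsilon\|^2_{C^2(U)}. \tag{18}$$

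The constants depend only on $d,\tau,n,q$, the force bounds and the $M_k$. They have no further dependence on $N$, $t$ or the initial state.

The difficulty is that particles are selected by their final positions, which depend on the noise in Eq. (12). We therefore first move the selection to the start of the window.

*Changing the selection time.* For nonnegative trajectory observables $X_i$, define

$$[X]_s=\sup_U\Big\langle\sum_i1_U(\mathbf r_i(s))X_i\Big\rangle.$$

We claim that, for any two times in the window,

$$[X]_s\le c\,[X^2]_{s'}^{1/2}. \tag{19}$$

Center $U$ at the origin. For $L\ge2$, let $n_L$ count the particles with $\mathbf r_i(s)\in U$ and $|\mathbf r_i(s')|\ge L$. Each of them travels a distance of at least $L/2$ inside the ball of radius $L$. Hölder's inequality gives

$$n_L(L/2)^k\le\tau^{k-1}\int_0^\tau\sum_i|\mathbf p_i(u)|^k\,1_{|\mathbf r_i(u)|\le L}\,du.$$

Hence $\langle n_L\rangle\le cL^{d-k}$ by (L). Now sort the particles according to whether $|\mathbf r_i(s')|<2$ or $L\le|\mathbf r_i(s')|<2L$, with $L=2,4,8,\dots$. The Cauchy–Schwarz inequality yields

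$$\Big\langle\sum_i1_U(\mathbf r_i(s))X_i\Big\rangle\le c\Big(1+\sum_L\langle n_L\rangle^{1/2}L^{d/2}\Big)[X^2]_{s'}^{1/2}.$$

The series converges for $k=2d+1$, which proves Eq. (19).

*Moments of the weights.* Call a family $X_i$ *controlled* if every $[|X|^q]_s$ is bounded by a constant of the stated kind. By Eq. (19), it suffices to check this at one time $s$. Sums and products of controlled families are controlled, as are time integrals of uniformly controlled ones.

Put $K_i(s)=K(\mathbf r_i(s),s)$. Covering a ball of radius three by finitely many balls of radius two gives $[K(s)^q]_s\le cM_{q+1}$. Thus $K_i(s)$ is controlled, uniformly in $s$.

If all indices in $J$ belong to particle $i$, the force bounds give $|\xi_J(s)|\le cK_i(s)^m$ for some $m$. The indicator $1_U(\mathbf r_i(0))$ is known at the start of the window, so it can be moved inside a stochastic integral. The BDG inequality then shows that $\int\xi_J\cdot dB$ is controlled.

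By Eqs. (11) and (12), $\gamma^{1/2}\partial_\mu\mathcal H$ is controlled, and so is $\gamma\,\partial_J\mathcal H$ for $|J|\ge2$. The weight $W_{i,I}$ is the sum, over partitions of $I$, of the products of $-\partial_J\mathcal H$ over the blocks $J$. Hence $\gamma^{n/2}W_{i,I}$ is controlled.

If $\mathbf r_i\in U$, the number of particles in $U$ is at most $K_i$. Therefore

$$\Big(\sum_{i\in U}X_i\Big)^q\le\sum_{i\in U}K_i^{q-1}X_i^q,$$

which proves Eq. (17).

*Extensivity.* Let $\partial_i$ denote the gradient in $(\mathbf r_i,\mathbf p_i)$. We show that $\gamma\sum_j|\partial_i\partial_j\mathcal H|$ is controlled, treating the two terms of Eq. (12) in turn. Let $\mu$ belong to particle $i$ and $\nu$ to particle $j$.

The product $\xi_\mu\cdot\xi_\nu$ vanishes unless $r_{ij}\le2$. Hence $\sum_\nu|\xi_\mu\cdot\xi_\nu|\le cK_i^m$, which handles the second term.

The vector $\xi_{\mu\nu}$ vanishes unless $r_{ij}\le1$, and $\sum_\nu|\xi_{\mu\nu}|^2\le cK_i^m$. Let $\mathcal N_i$ be the number of particles that come within distance one of particle $i$ during the window. Each of them either starts within distance two or crosses the shell $1\le r_{ij}\le2$. Thus

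$$\mathcal N_i\le K_i(0)+2\int_0^\tau K_i^2\,ds,$$

which is controlled. Moreover,

$$\sum_\nu\Big|\int\xi_{\mu\nu}\cdot dB\Big|\le(2d\mathcal N_i)^{1/2}\Big(\sum_\nu\Big|\int\xi_{\mu\nu}\cdot dB\Big|^2\Big)^{1/2}.$$

The last factor is controlled by the matrix form of the BDG inequality. This handles the first term.

Write $\Sigma_\epsilon=\sum_iY_i\cdot\partial_i$, and let $E_i=(|\boldsymbol\epsilon|+|\nabla\boldsymbol\epsilon|+|\nabla\nabla\boldsymbol\epsilon|)(\mathbf r_i)$. Equation (3) gives $|Y_i|\le E_iK_i$ and $|Y_i\cdot\partial_iY_i|\le cE_i^2K_i^2$. Using $2|Y_i||Y_j|\le|Y_i|^2+|Y_j|^2$, we find

$$|\Sigma_\epsilon^2\mathcal H|\le c\sum_iE_i^2K_i^2\Big(|\partial_i\mathcal H|+\sum_j|\partial_i\partial_j\mathcal H|\Big).$$

Averaging ball by ball and applying the sum rule (16) proves Eq. (18).

### E. Lower bound for chaotic dynamics

We now fix $N$ and allow $\gamma\ge0$. Let the forces derive from a static Hamiltonian $H$ with compact sublevel sets and normalizable $f_{\rm eq}\propto e^{-H}$. Let $\Phi_t$ be its frictionless flow. The system starts from the quench

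$$f_0\propto e^{-H-\Delta},\qquad\Delta=\sum_i\Delta V(\mathbf r_i),$$

where $\Delta V$ is smooth and compactly supported. In this section, all times are measured from the quench.

By Oseledets' theorem [15], at almost every point $w$ there is a basis whose vectors grow under $D\Phi_s(w)$ as $e^{\lambda_ks+o(s)}$, while the transported dual basis behaves as $e^{-\lambda_ks+o(s)}$. Let $\lambda(w)$ be the largest exponent. Expanding in this basis gives

$$\|D\Phi_{u-s}(\Phi_sw)\|\le e^{\lambda(w)(u-s)+o(t)} \tag{20}$$

uniformly in $0\le s\le u\le t$.

We call $H$ *chaotic* if $\lambda(w)>0$ on a set of positive volume. We call the quench *generic* if the vector $X_\Delta=(0,-\nabla_{\mathbf r^N}\Delta)$ grows with the top exponent on a positive-volume subset $\mathcal G$ of that set.

*The nongeneric $\Delta V$ form a proper linear subspace.* They form a subspace because the vectors with exponent below $\lambda(w)$ form a subspace $E_{\rm slow}(w)$. Suppose that every $\Delta V$ were nongeneric. For a suitable countable family of potentials, the vectors $X_\Delta$ span all pure momentum displacements at every configuration of distinct positions. These displacements would then lie in $E_{\rm slow}(\Phi_sw)$ for almost every chaotic $w$ and all rational $s$.

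For small $s>0$, the matrix $\partial\mathbf r^N(s)/\partial\mathbf p^N=s\mathbb 1+O(s^2)$ is invertible. Thus $D\Phi_s$ maps the momentum displacements onto a complementary subspace. Since it also maps $E_{\rm slow}(w)$ onto $E_{\rm slow}(\Phi_sw)$, the latter would be the whole tangent space. This contradicts the definition of $\lambda(w)$.

**Lower bound.** Let $H$ be chaotic and the quench generic. Let $\lambda>0$ lie in the essential range of $\lambda(w)$ on $\mathcal G$, and let $0<\eta<\lambda$. There are finitely many fields $\boldsymbol\epsilon_k$ and constants $c,t_0>0$, all independent of $\gamma$, such that any valid shift currents $C_k$ for these fields obey

$$\sum_k\langle|C_k|\rangle\ge c\,e^{(\lambda-\eta)t}\qquad\text{if }t\ge t_0\text{ and }0\le\gamma\le e^{-2(\lambda+9\eta)t}. \tag{21}$$

The proof shows that $f_t$ varies on exponentially small scales before the noise has had time to smooth it.

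*Time reversal.* Let $\theta$ reverse all momenta. Put $\psi_0=f_0/f_{\rm eq}$, which is smooth, even in the momenta, and bounded above and below by positive constants. Let $\psi_t(z)$ be the average of $\psi_0$ at time $t$ over trajectories of Eq. (2) started at $z$. Langevin dynamics is reversible with respect to $f_{\rm eq}$ up to momentum reversal [16], and so is Hamiltonian dynamics. Hence

$$f_t=f_{\rm eq}\cdot(\psi_t\circ\theta). \tag{22}$$

*Choice of trajectories.* Restrict $\mathcal G$ to the points with $|\lambda(w)-\lambda|<\eta/2$. By Eq. (20), there is a subset $\mathcal G_0\subset\{H\le E\}$ of positive volume on which, for all sufficiently large $t$ and $0\le s\le u\le t$,

$$\|D\Phi_{u-s}(\Phi_sw)\|\le e^{\lambda(u-s)+\eta t},\qquad|D\Phi_t(w)X_\Delta|\ge e^{(\lambda-\eta)t}.$$

For $w\in\mathcal G_0$, consider the reversed orbit $z_s=\theta\Phi_{t-s}w$. Its tangent maps are

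$$T_{u,s}=D\Phi_{u-s}(z_s)=\theta\,[D\Phi_{u-s}(\Phi_{t-u}w)]^{-1}\theta.$$

A symplectic matrix $S$ satisfies $\|S^{-1}\|=\|S\|$ and $|(S^{-1})^{\mathsf T}\nabla_z\Delta|=|SX_\Delta|$. Since $\nabla_z\psi_0=-\psi_0\nabla_z\Delta$, we obtain

$$\|T_{u,s}\|\le e^{\lambda(u-s)+\eta t},\qquad|T_{t,0}^{\mathsf T}\nabla_z\psi_0(z_t)|\ge c\,e^{(\lambda-\eta)t}. \tag{23}$$

The starting points $z_0$ fill a subset of $\{H\le E\}$ with the same volume as $\mathcal G_0$. For a small $\kappa>0$ independent of $t$, at least half of this volume has all $|\mathbf p_i|\ge2\kappa$ and all $r_{ij}\ge2\kappa$. Call that part $\mathcal G_t$.

*Linearization in the presence of noise.* Put $\delta=e^{-(\lambda+5\eta)t}$, so that $\sqrt\gamma\le\delta e^{-4\eta t}$. Start Eq. (2) at $z_0+v_0$ with $|v_0|\le\delta$, and write the solution as $z_u+v_u$. As long as $v$ remains small,

$$v_u=T_{u,0}v_0+\int_0^uT_{u,s}\,O(|v_s|^2+\gamma)\,ds+\sqrt{2\gamma}\int_0^uT_{u,s}(0,dB_s). \tag{24}$$

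Outside an event of probability $O(e^{-7\eta t})$, we have $\max_{s\le t}|B_s|\le e^{\eta t}$. Integration by parts, using $\|\partial_sT_{u,s}\|\le c\|T_{u,s}\|$, then bounds the noise term by

$$c\sqrt\gamma\,e^{\lambda u+2\eta t}\le c\,\delta e^{\lambda u-2\eta t}.$$

The friction term obeys the same bound. As long as $|v_s|\le2\delta e^{\lambda s+\eta t}$, the quadratic term is at most

$$c\,\delta^2e^{2\lambda u+3\eta t}\le c\,\delta e^{\lambda u-2\eta t}.$$

For large $t$, Eq. (24) thus strictly improves the assumed bound on $v$. By continuity, that bound holds up to time $t$. Consequently

$$|v_t|\le2e^{-4\eta t},\qquad v_t=T_{t,0}v_0+O(e^{-7\eta t}).$$

Taylor expanding $\psi_0$ and averaging over the noise gives

$$\psi_t(z_0+v_0)=\psi_0(z_t)+\nabla_z\psi_0(z_t)\cdot T_{t,0}v_0+O(e^{-7\eta t}).$$

Let $n_\mu$ be the coordinate vectors of phase space. Taking $v_0=0$ and $v_0=\delta n_\mu$, and using Eq. (23), we find for large $t$

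$$\sum_\mu|\psi_t(z_0+\delta n_\mu)-\psi_t(z_0)|\ge c\,e^{-6\eta t}\qquad(z_0\in\mathcal G_t). \tag{25}$$

*Passage to shift currents.* Let $\mathcal K$ be the compact set on which $H\le E+1$, all $|\mathbf p_i|\ge\kappa$ and all $r_{ij}\ge\kappa$. It is invariant under $\theta$. At each of its points the vectors (3) span the tangent space, because the values and gradients of $\boldsymbol\epsilon$ at the $N$ positions can be chosen freely. By compactness, finitely many fields $\boldsymbol\epsilon_k$ suffice on a neighborhood of $\mathcal K$.

Equations (5) and (22) then show that $\psi_t$ has an integrable weak gradient there, with

$$\int_{\mathcal K}|\nabla_z\psi_t|\,dz\le c\Big(1+\sum_k\langle|C_k|\rangle\Big).$$

For large $t$, the segments from $z_0\in\mathcal G_t$ to $z_0+\delta n_\mu$ lie in $\mathcal K$. Integrating Eq. (25) over $\mathcal G_t$ therefore gives

$$\int_{\mathcal K}|\nabla_z\psi_t|\,dz\ge c\,e^{-6\eta t}/\delta=c\,e^{(\lambda-\eta)t}.$$

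The last two inequalities prove Eq. (21).

For $\gamma=0$, Eq. (21) holds at all large times. Since the shift currents have zero mean, their summed variance grows at least as $e^{2(\lambda-\eta)t}$.

For small $\gamma>0$, choose $t=\ln(1/\gamma)/(2\lambda+18\eta)$. Then

$$\sum_k\langle C_k^2\rangle\ge c\,\gamma^{-(\lambda-\eta)/(\lambda+9\eta)}. \tag{26}$$

The exponent tends to $-1$ as $\eta\to0$, which matches Eq. (18).

## IV. Applications

### A. Bounded stiffness and the harmonic barrier

For a single weight, the upper bound can be made explicit without (L). Suppose that $\langle|(e_\mu\cdot\nabla_x)F|^2\rangle\le\omega^4$ throughout the window. This holds for every state and every driving protocol if the force Jacobian has norm at most $\omega^2$.

Let $w$ be a Cartesian component of $\mathbf w_i$. The integrals of $\ddot a^2$, $\dot a^2$ and $a^2$ over the window are $12/\tau^3$, $6/(5\tau)$ and $13\tau/35$. Equation (11), the Itô isometry and the triangle inequality give, for $\tau=4/\omega$,

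$$\langle w^2\rangle\le\frac{\omega^3}{2\gamma}\Big(1.66+0.55\,\frac\gamma\omega\Big)^2. \tag{27}$$

We compare this with the inverted harmonic trap $F=\omega^2x$, whose frictionless version is solved in Ref. [5]. Let $\Lambda>0$ solve $\Lambda(\Lambda+\gamma)=\omega^2$. The observable $A=p-\Lambda x$ obeys

$$dA=-(\Lambda+\gamma)A\,dt+\sqrt{2\gamma}\,dB,$$

so $\langle A^2\rangle\to\gamma/(\Lambda+\gamma)$ at long times. Any weight with $\langle\partial_xA\rangle=-\langle wA\rangle$ satisfies $\langle w^2\rangle\ge\Lambda^2/\langle A^2\rangle$, and this lower bound tends to $\Lambda\omega^2/\gamma$.

At weak friction, the best universal coefficient of $\omega^3/\gamma$ therefore lies between $1$ and $1.38$.

### B. Quenched repulsive fluids

We next verify (L) for an interacting fluid. Let $\mathbf g=-\nabla\phi$ be of singular type, with $\phi\ge0$ diverging at least as an inverse power. The Weeks–Chandler–Andersen potential with a smoothed cutoff is an example. Let $\mathbf f_{\rm ext}=-\nabla V$, where $V\ge0$ grows at least linearly at infinity.

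We use the grand canonical distribution $f_{\rm eq}$ at any activity $\zeta$. Since all interactions are repulsive, its $n$-body densities obey

$$\rho_n(\mathbf r_1,\dots,\mathbf r_n)\le\zeta^n\prod_{i<j}e^{-\phi(r_{ij})}. \tag{28}$$

Each moment of $K(\mathbf r)$ expands into finitely many integrals of the $\rho_n$ over bounded regions. The integrands contain Maxwellian moments and inverse powers of pair distances, and the Boltzmann factors in Eq. (28) dominate those powers. Thus $\langle K(\mathbf r)^k\rangle_{\rm eq}\le c_k$, independently of $\mathbf r$ and $V$.

Now start from $f_0=\psi_0f_{\rm eq}$, where $\psi_0=e^{-\Delta}/\langle e^{-\Delta}\rangle_{\rm eq}$. Suppose that $|\Delta V|\le v$ and that its support has volume $\Omega$. The particle number $n$ in the support has factorial moments bounded by $(\zeta\Omega)^k$. Hence

$$\langle e^{2vn}\rangle_{\rm eq}\le\exp[\zeta\Omega(e^{2v}-1)],\qquad\langle e^{-\Delta}\rangle_{\rm eq}\ge e^{-v\zeta\Omega},$$

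where the second bound is Jensen's inequality. So $\langle\psi_0^2\rangle_{\rm eq}$ is bounded independently of the container. Stationarity of $f_{\rm eq}$ and the Cauchy–Schwarz inequality give

$$\langle K(\mathbf r,t)^k\rangle\le\langle\psi_0^2\rangle_{\rm eq}^{1/2}\,\langle K(\mathbf r)^{2k}\rangle_{\rm eq}^{1/2}. \tag{29}$$

This is (L), with constants independent of $t$ and $\gamma$. Equations (17) and (18) therefore hold after a local quench of any strength, at any activity and for all $t\ge\tau$. The constants stay fixed as the container grows, provided the derivative bounds of the wall force stay fixed.

At fixed $N$, the same argument with Hölder's inequality needs only $\langle\psi_0^q\rangle_{\rm eq}<\infty$ for some $q>1$. This covers the quenches of Sec. III E, so the upper and lower bounds apply to the same systems. It also covers every switch between harmonic traps with spring constants $k_0,k>0$, since $q(k-k_0)<k$ for $q$ close to one.

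### C. Unbiased sampling of the density profile

Repeated integration by parts is a standard way to represent probability densities [17]. Equation (17) makes such a representation uniform in time and system size.

For a bin width $\ell$, define

$$k_0(x)=\ell^{-1}1_{|x|<\ell/2},\qquad k_1(x)=\big(\tfrac12\operatorname{sgn}x-x/\ell\big)1_{|x|<\ell/2}.$$

These satisfy $k_0+k_1'=\delta$. For $I\subset\{1,\dots,d\}$, put

$$k_I(\mathbf r)=\prod_{\alpha\in I}k_1(r_\alpha)\prod_{\alpha\notin I}k_0(r_\alpha),$$

so that $\sum_I\partial_Ik_I=\delta(\mathbf r)$. Using the position weights, with $W_{i,\emptyset}=1$, define

$$\hat\rho_\ell(\mathbf r,t)=\sum_i\sum_{I\subset\{1,\dots,d\}}k_I(\mathbf r-\mathbf r_i)\,W_{i,I}. \tag{30}$$

The term $I=\emptyset$ is the usual histogram. The remaining terms remove its bias exactly.

To see this, integrate Eq. (30) against a test function and apply Eq. (14). This gives $\langle\hat\rho_\ell\rangle=\rho$ almost everywhere. By Eq. (8) each $\mathbf r_i$ has a density, so dominated convergence shows that $\langle\hat\rho_\ell\rangle$ is continuous in $\mathbf r$. The kernels are bounded and compactly supported, so Eq. (17) applies. Under its hypotheses, at every point,

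$$\langle\hat\rho_\ell(\mathbf r,t)\rangle=\rho(\mathbf r,t),\qquad\operatorname{var}\hat\rho_\ell(\mathbf r,t)\le c_\ell\,\gamma^{-d}. \tag{31}$$

With $M$ independent trajectories, the mean square error is thus $O(1/M)$ in every dimension, uniformly in time and system size. A centered histogram with optimized bin width generically attains only $M^{-4/(d+4)}$. This comparison is asymptotic in $M$, and the histogram may still be preferable for small samples or very weak friction.

## V. Conclusions

The conditional Boltzmann form (8) extends dynamical gauge invariance to open, driven systems with singular interactions. It removes the need for a thermal initial state and gives sum rules of all orders for observables of the whole trajectory.

The two fluctuation bounds show when these identities are statistically usable. After a generic quench of a closed chaotic system, every valid shift current is exponentially noisy. Under (L), any positive friction permits a shift current whose variance is bounded in time and at most extensive. Its cost of $1/\gamma$ has the optimal exponent.

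The results have the following limits. Condition (L) has been verified uniformly in system size for local quenches of repulsive fluids, and it remains a hypothesis for general bulk driving. Positivity of the Lyapunov exponent is likewise a hypothesis of the lower bound. That bound concerns currents valid for all observables, so it does not exclude a special estimator for a single observable in a closed system. Finally, all statements concern continuous time, and the estimator (30) has not been tested numerically.
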